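\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\coker}{coker}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Act}{\underline{\mathrm{Act}}}
\newcommand{\Hilb}{\mathcal{H}\mathit{ilb}}
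\newcommand{\HS}{\mathscr{H}^{\mathrm{qfin}}}
\newcommand{\Coh}{\mathscr{C}\mathit{oh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\stM}{\mathscr{M}}
\newcommand{\stP}{\mathscr{P}}

\begin{document}

\title[Hilbert stacks and Quot spaces]
{Hilbert stacks and Quot spaces from the finitely presented case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall and Rydh showed that Hilbert stacks, Hilbert and Quot functors, and
stacks of coherent sheaves remain algebraic when the ambient stack is not of
finite type. We give a short proof whose only substantial inputs are
noetherian approximation and the finitely presented case.
\end{abstract}

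\maketitle

\section*{Introduction}

Let $X$ be an algebraic stack over a scheme $S$. As long as $X$ is locally of
finite presentation, its proper flat families have well-understood parameter
spaces. For separated $X$, the Hilbert functor $\Hilb_{X/S}$ is an algebraic
space by work of Artin, Olsson--Starr and Olsson~\cite{Art69,OS03,Ols05}. For
non-separated $X$, its place is taken by the stack $\HS_{X/S}$ of families
that map quasi-finitely to $X$~\cite{HR14}. Hall and Rydh~\cite{HR15}
discovered that the finiteness hypothesis is superfluous. We give a simpler
proof of their two main theorems, the first of which is the following.

\begin{maintheorem}[Hall--Rydh]\label{T:A}
Let $X\to S$ be a morphism from an algebraic stack to a scheme, with diagonal
$\Delta$.
\begin{enumerate}
\item Suppose that $\Delta$ is finite. Then the functor $\Hilb_{X/S}$ is an
  algebraic space, separated over $S$, and the stack $\HS_{X/S}$ is algebraic
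  and has affine diagonal.
\item Suppose that $\Delta$ is quasi-compact and separated and that the
  stabilizers of $X$ are affine. Then the stack $\HS_{X/S}$ is algebraic and
  has quasi-affine diagonal.
\end{enumerate}
\end{maintheorem}

Part (i) covers all separated Deligne--Mumford stacks, and so all separated
schemes and algebraic spaces. The second theorem does the same for sheaves.
Here the finitely presented case is due to Olsson, Lieblich and
Hall~\cite{Ols05,Lie06,Hal17}. For general $X$, the sheaves in question are
described in Definition~\ref{D:sheaves}.

\begin{maintheorem}[Hall--Rydh]\label{T:B}
Suppose that the diagonal of $X\to S$ is finite. Then $\Coh(X/S)$ is an
algebraic stack whose diagonal is affine, and for every quasi-coherent sheaf
$\sF$ on $X$ the functor $\Quot(X/S,\sF)$ is an algebraic space, separated
over $S$.
\end{maintheorem}

As in~\cite{HR15}, we choose locally an affine morphism $X\to Y$ with $Y$ of
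finite presentation, and compare the moduli problems of $X$ and $Y$. The point
is to see that the comparison morphisms are affine. For this, Hall and Rydh
need a further key result: Hall's theorem on the affineness of
$\Hom$-functors~\cite[Thm.~D]{Hal14}, which is proved with dualizing complexes
and coherent functors.

We do not need that theorem, because affineness follows formally from the
finitely presented case. An algebraic space whose functor of points extends to
an additive functor on modules is its own tangent space along the zero
section, and is therefore affine (Lemma~\ref{L:additive}). If $Z$ is a proper
flat family and $V\to Z$ is a finitely presented abelian cone, then the fiber
of $\HS_V\to\HS_Z$ over $\id_Z$ is such a space. The fibers of
$\HS_X\to\HS_Y$ are built from these spaces by taking limits, so they are
affine as well. Theorem~\ref{T:A} thus rests on a proper subset of the results
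quoted for it in~\cite{HR15}. For Theorem~\ref{T:B}, the Hilbert stack of $V$
is replaced by Olsson's Quot space of a finitely presented sheaf, which is a
special case of the theorem to be proved.

There are two further savings. One proposition, on a finitely presented stack,
takes the place of the separate results on Weil restrictions, $\Hom$-functors
and module structures in~\cite[Thms.~2.3 and~4.2, Cor.~4.3]{HR15}. One lemma
takes the place of the theory of intrinsic finiteness in~\cite[\S3]{HR15}. We
claim no simplification of the approximation theorem or of the finitely
presented case, whose published proofs partly use~\cite{Hal14}.

The idea of differentiating along the zero section is due to Roth and
Starr~\cite[\S2]{RS09}, who used it to deduce the affineness of
$\Hom$-functors of finitely presented sheaves from Olsson's theorem.
Lemma~\ref{L:additive} is an abstract form of their argument, and
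Lemma~\ref{L:G-admissible} is theirs. Cutting out algebraic structures by
equations, and viewing $\Quot$ as an open part of a stack of pairs, follows
Lieblich~\cite{Lie06}; see also~\cite{Skj,HR15}. The statements of
Lemmas~\ref{L:reduction}, \ref{L:fibers} and~\ref{L:intrinsic}, and the
outlines of their proofs, come from~\cite{HR14,HR15}; we prove them in full.
For Quot functors of quasi-coherent sheaves on projective schemes there is
independent work of Di~Brino~\cite{DB12}. Rydh~\cite[Thm.~5.1]{Ryd23} has since
treated all separated stacks, by combining the results of~\cite{HR15} with a
stronger approximation theorem; see Remark~\ref{R:separated}.

\section{Families and approximations}

In this section we fix the definitions, state the two imported theorems and
reduce to quasi-compact stacks. Algebraic stacks are as in~\cite{SP}. All
sheaves of modules and algebras are quasi-coherent, diagonals are taken
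relative to the base, and a subscript $T$ denotes base change to $T$.

\begin{definition}
An object of $\HS_{X/S}$ over an $S$-scheme $T$ is an algebraic stack $Z$,
proper, flat and of finite presentation over $T$, together with a
representable and locally quasi-finite $T$-morphism $q\colon Z\to X_T$. The
objects for which $q$ is a closed immersion form the functor $\Hilb_{X/S}$.
\end{definition}

\begin{definition}[{\cite[\S\S3--4]{HR15}}]\label{D:sheaves}
A module over an $A$-algebra $B$ is \emph{intrinsically of finite
presentation} over $A$ if its restriction along some $A$-algebra homomorphism
$A[x_1,\dots,x_n]\to B$ is finitely presented. A sheaf $\sG$ on $X_T$ is
intrinsically of finite presentation over $T$ if this holds after passing to
suitable affine fppf covers of $T$ and $X_T$. Such a sheaf is of finite type,
so its annihilator defines a closed substack $\Supp\sG$. It is
\emph{intrinsically proper} if $\Supp\sG\to T$ is quasi-compact, separated and
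universally closed.

For $X$ separated over $S$, the objects of $\Coh(X/S)$ over $T$ are the
$T$-flat sheaves on $X_T$ with both properties. The quotients of $\sF_T$ that
belong to $\Coh(X/S)$ form the functor $\Quot(X/S,\sF)$.
\end{definition}

All these conditions are stable under base change and local on $T$, so the
four moduli problems are stacks in the \'etale topology.

\begin{theorem}[{Approximation~\cite[Thms.~A, C, D and App.~B]{Ryd15}}]
\label{T:approx}
Let $S$ be an affine scheme.
\begin{enumerate}
\item A quasi-compact algebraic $S$-stack $X$ with quasi-finite and separated
  (resp.\ finite) diagonal is the limit of a cofiltered system
  $\{X_\lambda\}$, with affine transition maps, of finitely presented
  $S$-stacks with quasi-finite and separated (resp.\ finite) diagonal.
\item For any such system, a faithfully flat morphism of finite presentation
  $U\to X$ with $U$ affine is the pull-back of a faithfully flat morphism of
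  finite presentation $U_\lambda\to X_\lambda$ with $U_\lambda$ affine, for
  some $\lambda$.
\item On a stack of finite presentation over $S$, every sheaf is a filtered
  colimit of finitely presented sheaves.
\end{enumerate}
\end{theorem}

We call any projection $h\colon X\to Y=X_{\lambda_0}$ of a system as in (i) an
\emph{approximation} of $X$. It is an affine morphism. When $X$ has finite
diagonal, we always take the $X_\lambda$ to have finite diagonal.

\begin{theorem}[The finitely presented case]\label{T:fp}
Let $Y$ be an algebraic stack of finite presentation over a scheme $S$, with
quasi-finite and separated diagonal.
\begin{enumerate}
\item The stack $\HS_{Y/S}$ is algebraic with quasi-affine
  diagonal~\cite[Thm.~2]{HR14}. Its diagonal is affine if $Y$ is
  separated~\cite[Thm.~9.1]{Hal17}.
\item If $Y$ is separated, the stack $\Coh(Y/S)$ of finitely presented sheaves
  that are flat and properly supported over the base is algebraic with affine
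  diagonal~\cite[Thm.~8.1]{Hal17}.
\item If $Y$ is separated and $\sE$ is finitely presented, the functor
  $\Quot(Y/S,\sE)$ of quotients that are sheaves as in \textup{(ii)} is an
  algebraic space~\cite[Thm.~1.5]{Ols05}.
\end{enumerate}
\end{theorem}

The notation in (ii) and (iii) agrees with Definition~\ref{D:sheaves}, by
Lemma~\ref{L:intrinsic} below with $X=Y$.

\begin{lemma}\label{L:reduction}
It suffices to prove Theorems~\ref{T:A} and~\ref{T:B} when, in addition, $S$
is affine and $X$ is quasi-compact with quasi-finite diagonal. In particular,
we may assume that $X$ has an approximation.
\end{lemma}

\begin{proof}
The assertions are local on $S$, so let $S$ be affine. The locus
$X^\circ\subseteq X$ of points with finite stabilizer is open, by
semicontinuity of the fiber dimension of the inertia along its unit section.
Its diagonal is quasi-finite. In Theorems~\ref{T:A}(i) and~\ref{T:B} we have
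$X^\circ=X$.

In Theorem~\ref{T:A}(ii), every family $q\colon Z\to X_T$ lands in
$X^\circ_T$. Indeed, let $z\colon\Spec k\to Z$ be a geometric point and put
$x=q(z)$. The fiber $Z_x$ of $q$ is an algebraic space, locally quasi-finite
over $k$. It is quasi-compact and separated, because $Z_x\to Z_k$ is a base
change of the diagonal of $X$. So it is finite over $k$. The stabilizer of $x$
is $\Spec k\times_{Z_k}Z_x$, which is proper over $Z_x$ because $Z_k$ is
separated. Being proper and affine over $k$, it is finite.

Now let $\stM_X$ be any of the four moduli problems. To a family over $T$
attach its \emph{carrier}, namely $Z$ or $\Supp\sG$, which is quasi-compact
and universally closed over $T$. For an open substack $U\subseteq X^\circ$,
the part of the carrier lying over $X\setminus U$ has closed image in $T$.
Hence the families whose carrier maps into $U$ form an open substack of
$\stM_X$. This substack is $\stM_U$. That is clear for $\HS$. In the other
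three cases $X$ is separated, so a carrier in $U_T$ stays closed in $X_T$, and
we extend by zero.

Any two families over an affine scheme lie in a common $\stM_U$ with $U$
quasi-compact. So these $\stM_U$ cover $\stM_X$, and each base change of the
diagonal of $\stM_X$ to an affine scheme is a base change of the diagonal of
one of them.
\end{proof}

\begin{remark}[Open conditions]\label{R:open}
Let $\sC$ be a sheaf of finite type on a $T$-stack, and suppose that its
support has closed image in $T$. By Nakayama's lemma, $\sC_{T'}=0$ exactly
when $T'\to T$ avoids this image. The vanishing of $\sC$ is thus an open
condition on $T$.
\end{remark}

\section{Additive functors}

In this section we pass from algebraicity to affineness. The arguments are
formal and involve neither flatness nor properness. Fix a ring $A$.

\begin{lemma}\label{L:additive}
Let $L$ be an additive functor from $A$-modules to abelian groups. If the
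functor $B\mapsto L(B)$ on $A$-algebras is represented by an algebraic space
$W$, then $W$ is an affine scheme.
\end{lemma}

\begin{proof}
Let $e\in W(A)$ correspond to $0\in L(A)$, and let $N$ be the $A$-module
$e^*\Omega_{W/A}$. For an $A$-module $M$, make $A\oplus M$ an algebra with
$M^2=0$. Additivity and the universal property of differentials give
bijections, natural in $M$,
\[
L(M)=\{\text{points of $W(A\oplus M)$ that lift $e$}\}=\Hom_A(N,M).
\]
Taking for $M$ the underlying module of an $A$-algebra, we find that
$W=\Spec\Sym_A N$.
\end{proof}

\begin{definition}
Let $Y$ be an algebraic stack of finite presentation over $A$. For sheaves
$\sF$ and $\sG$ on $Y$, let $\uHom(\sF,\sG)$ be the functor
$T\mapsto\Hom_{Y_T}(\sF_T,\sG_T)$ on $A$-schemes. We call $\sG$
\emph{admissible} if $\uHom(\sE,\sG)$ is an algebraic space for every finitely
presented $\sE$.

Given an $\sO_Y$-algebra $\sA$ and an $\sA$-module $\sF$, let
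$\Act(\sA,\sF;\sG)$ be the functor whose $T$-points are the pairs
$(\alpha,u)$, where $\alpha$ is an $\sA_T$-module structure on $\sG_T$
extending its $\sO_{Y_T}$-module structure, and $u\colon\sF_T\to\sG_T$ is
$\sA_T$-linear.
\end{definition}

\begin{proposition}\label{P:affine}
Let $\sG$ be an admissible sheaf on $Y$.
\begin{enumerate}
\item For every sheaf $\sF$, the functor $\uHom(\sF,\sG)$ is an affine scheme.
  In particular, the vanishing of a given homomorphism $\sF\to\sG$ is a closed
  condition on $\Spec A$.
\item For every algebra $\sA$ and every $\sA$-module $\sF$, the functor
  $\Act(\sA,\sF;\sG)$ is an affine scheme.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) On $A$-algebras, $\uHom(\sF,\sG)$ is the restriction of the additive
functor $M\mapsto\Hom_Y(\sF,\sG\otimes_A M)$. So Lemma~\ref{L:additive} shows
that it is affine when $\sF$ is finitely presented. In general $\sF$ is a
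colimit of finitely presented sheaves $\sE_i$, by Theorem~\ref{T:approx}(iii),
and $\uHom(\sF,\sG)=\varprojlim\uHom(\sE_i,\sG)$ is a limit of affine schemes.
The last assertion holds because the zero section of an affine $A$-scheme is a
closed immersion.

(ii) The functor is the preimage of the zero section under the morphism of
affine schemes
\begin{multline*}
\uHom(\sA\otimes\sG,\sG)\times\uHom(\sF,\sG)\\
\longrightarrow
\uHom\bigl(\sG\oplus(\sA\otimes\sA\otimes\sG)\oplus(\sA\otimes\sF),\,\sG\bigr)
\end{multline*}
that sends $(\alpha,u)$ to the homomorphism with components
\begin{align*}
g&\mapsto\alpha(1\otimes g)-g,\\
a\otimes b\otimes g&\mapsto
  \alpha(ab\otimes g)-\alpha\bigl(a\otimes\alpha(b\otimes g)\bigr),\\
a\otimes f&\mapsto u(af)-\alpha\bigl(a\otimes u(f)\bigr).\qedhere
\end{align*}
\end{proof}

\section{Families of spaces}

We now prove Theorem~\ref{T:A}. The first lemma is applied twice, once to an
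abelian cone and once to an approximation.

\begin{lemma}\label{L:fibers}
Let $h\colon X\to Y$ be an affine morphism of algebraic $S$-stacks, where $Y$
has quasi-finite and separated diagonal. Composition with $h$ defines a
morphism $\HS_{X/S}\to\HS_{Y/S}$. Its fiber over a family $Z\to Y_T$ is the
functor
\[
T'\longmapsto\{\text{sections of }X\times_Y Z_{T'}\to Z_{T'}\}.
\]
\end{lemma}

\begin{proof}
Let $Z\to T$ be proper and of finite presentation, and let $q\colon Z\to X_T$
be a $T$-morphism. We must show that $q$ is representable and locally
quasi-finite if and only if $h_Tq$ is. Since $h$ is representable, one of the
two is representable exactly when the other is, and we assume that both are.
Both are locally of finite type, so we may argue on geometric fibers.

Let $y\colon\Spec k\to Y_T$ be a geometric point. We claim that the induced
morphism $\Spec k\to Y_k$ is finite. A stack with quasi-finite diagonal has an
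fppf cover by locally quasi-finite morphisms from affine
schemes~\cite[Tag~06MF]{SP}. For a member $U\to Y_k$ of such a cover,
$U\times_{Y_k}\Spec k$ is quasi-finite and separated over $k$. It is therefore
finite over $k$, and hence over $U$. The claim follows by descent.

Thus the algebraic space $Z_y$ is finite over $Z_k$, and so proper over $k$.
As $X_y$ is affine, the morphism $q_y\colon Z_y\to X_y$ is proper, and
\begin{align*}
q_y\text{ is quasi-finite}&\iff q_y\text{ is finite}\\
&\iff Z_y\text{ is affine}\iff Z_y\text{ is finite over }k.
\end{align*}
Letting $y$ vary gives the result.
\end{proof}

\begin{lemma}\label{L:O-admissible}
Let $Z$ be proper, flat and of finite presentation over an affine scheme $T$,
with finite diagonal. Then $\sO_Z$ is admissible.
\end{lemma}

\begin{proof}
Let $\sE$ be a finitely presented sheaf on $Z$ and put $V=\Spec_Z\Sym\sE$.
Both $\HS_{V/T}$ and $\HS_{Z/T}$ are algebraic by Theorem~\ref{T:fp}(i). By
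Lemma~\ref{L:fibers}, the fiber of $\HS_{V/T}\to\HS_{Z/T}$ over $\id_Z$ is the
functor of sections of $V\to Z$, which is $\uHom(\sE,\sO_Z)$. This functor is
thus an algebraic stack whose objects have no non-trivial automorphisms, that
is, an algebraic space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
By Lemma~\ref{L:reduction}, we may assume that $S$ is affine and choose an
approximation $h\colon X\to Y$. Let $Z\to Y_T$ be an object of $\HS_{Y/S}$
with $T$ affine. The diagonal of $Z$ is proper and its stabilizers embed in
those of $Y$, so it is finite. Write $X\times_Y Z=\Spec_Z\sA$. A section of
this stack over $Z$ is an algebra homomorphism $\sA\to\sO_Z$, or equivalently
an $\sA$-module structure on $\sO_Z$. By Lemma~\ref{L:fibers}, the fiber of
\[
\HS_{X/S}\longrightarrow\HS_{Y/S}
\]
over $Z$ is therefore $\Act(\sA,0;\sO_Z)$. This is affine by
Lemma~\ref{L:O-admissible} and Proposition~\ref{P:affine}(ii). So the
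displayed morphism is affine, and both assertions about $\HS_{X/S}$ follow
from Theorem~\ref{T:fp}(i).

Suppose now that $X$ has finite diagonal. For every family $q\colon Z\to X_T$,
the morphism $q$ is then proper, hence finite. It is a closed immersion
exactly when the cokernel of $\sO_{X_T}\to q_*\sO_Z$ vanishes, which is an
open condition by Remark~\ref{R:open}. So the functor $\Hilb_{X/S}$ is open in
$\HS_{X/S}$ and is an algebraic space.

Finally, let $Z_1,Z_2\subseteq X_T$ be two points of $\Hilb_{X/S}$ over an
affine scheme $T$, with ideals $\sI_1$ and $\sI_2$. They agree over $T'\to T$
exactly when $\sI_2|_{Z_1}\to\sO_{Z_1}$ and $\sI_1|_{Z_2}\to\sO_{Z_2}$ become
zero over $T'$. These are closed conditions by Lemma~\ref{L:O-admissible} and
Proposition~\ref{P:affine}(i), so $\Hilb_{X/S}$ is separated.
\end{proof}

\section{Families of sheaves}

The proof of Theorem~\ref{T:B} has the same three steps: we compare families
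on $X$ and on $Y$, check admissibility, and apply Proposition~\ref{P:affine}.

\begin{lemma}\label{L:intrinsic}
Let $X$ be a quasi-compact algebraic stack with finite diagonal over a ring
$A$, and let $h\colon X\to Y$ be an approximation. A sheaf $\sG$ on $X$ is
intrinsically of finite presentation and intrinsically proper over $A$ if and
only if $h_*\sG$ is finitely presented and has proper support.
\end{lemma}

\begin{proof}
Over a smooth chart $\Spec R\to Y$, the stack $X$ is given by an $R$-algebra
$B$, and $\sG$ by a $B$-module $M$.

Suppose that $h_*\sG$ is finitely presented. As $R$ is a finitely presented
$A$-algebra, $M$ is finitely presented over any $A[x_1,\dots,x_n]$ that
surjects onto $R$. So $\sG$ is intrinsically of finite presentation. Moreover,
the extension $R/\Ann_R M\subseteq B/\Ann_B M$ is integral by
Cayley--Hamilton. Thus $\Supp\sG\to\Supp h_*\sG$ is integral and surjective,
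and $\sG$ is intrinsically proper if and only if $h_*\sG$ has proper support.

It remains to show that the two intrinsic conditions force $h_*\sG$ to be
finitely presented. Let $h_\lambda\colon X\to X_\lambda$ be the projections of
the given system, and consider only those $X_\lambda$ that lie over $Y$. Take
the disjoint union of finitely many of the charts in
Definition~\ref{D:sheaves}. We obtain a faithfully flat morphism of finite
presentation $U=\Spec D\to X$ and a homomorphism $C\to D$ from a finitely
presented $A$-algebra, such that $N=\Gamma(U,\sG)$ is finitely presented
over~$C$.

By Theorem~\ref{T:approx}(ii), for large $\lambda$ the cover $U$ is the
pull-back of an fppf cover $\Spec D_\lambda\to X_\lambda$, and $C\to D$
factors through $D_\lambda$. Then $N$ is finitely presented over $D_\lambda$.
Indeed, if finitely many $d_i$ generate the $C$-algebra $D_\lambda$ and
finitely many $n_j$ generate the $C$-module $N$, then the elements
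$d_i\otimes n_j-1\otimes d_in_j$ generate the kernel of
$D_\lambda\otimes_C N\to N$. By descent, $(h_\lambda)_*\sG$ is finitely
presented. On the chart $\Spec R$, this says that $M$ is finitely presented
over a finitely presented $R$-algebra $B_\lambda$ that maps to $B$.

The morphism $\Supp\sG\to Y$ is affine, and it is universally closed because
$Y$ is separated. An affine, universally closed morphism is
integral~\cite[Tag~01WM]{SP}. So for generators $b_1,\dots,b_r$ of the
$R$-algebra $B_\lambda$ there are monic polynomials $p_i$ over $R$ with
$p_i(b_i)M=0$. Now $M$ is finitely presented over
$B_\lambda/(p_1(b_1),\dots,p_r(b_r))$, and this ring is a finitely presented
$R$-module. Hence $M$ is finitely presented over $R$.
\end{proof}

\begin{lemma}[Roth--Starr]\label{L:G-admissible}
Let $Y$ be of finite presentation over a ring $A$, with finite diagonal. Every
finitely presented sheaf $\sG$ on $Y$ that is flat and properly supported over
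$A$ is admissible.
\end{lemma}

\begin{proof}
Let $\sE$ be finitely presented. The map $u\mapsto(u,\id)$ identifies
$\uHom(\sE,\sG)$ with the subfunctor of $\Quot(Y/A,\sE\oplus\sG)$ consisting
of the quotients $(u,v)\colon\sE_T\oplus\sG_T\to\sG'$ with $v$ invertible. By
Theorem~\ref{T:fp}(iii), it is enough to see that this subfunctor is open.
Surjectivity of $v$ is an open condition by Remark~\ref{R:open}. Once $v$ is
surjective, its kernel is of finite type and commutes with base change, since
$\sG'$ is finitely presented and flat. The same remark shows that the
vanishing of this kernel is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
By Lemma~\ref{L:reduction}, we may assume that $S$ is affine and choose an
approximation $h\colon X\to Y$. Put $\sA=h_*\sO_X$. Push-forward along $h_T$
identifies sheaves on $X_T$ with $\sA_T$-modules on $Y_T$. It commutes with
base change, and it preserves and reflects flatness over $T$.

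Let $\stP$ be the stack of pairs $(\sG,u)$, where $\sG$ is an object of
$\Coh(X/S)$ over $T$ and $u\colon\sF_T\to\sG$ is any homomorphism. By
Lemma~\ref{L:intrinsic}, pushing forward $\sG$ defines a morphism
\[
\stP\longrightarrow\Coh(Y/S),
\]
whose fiber over a sheaf $\sG_0$ on $Y_T$, with $T$ affine, is
$\Act\bigl(\sA_T,(h_*\sF)_T;\sG_0\bigr)$. This is affine by
Lemma~\ref{L:G-admissible} and Proposition~\ref{P:affine}(ii). By
Theorem~\ref{T:fp}(ii), the stack $\stP$ is algebraic with affine diagonal.
For $\sF=0$ we have $\stP=\Coh(X/S)$, which proves the first assertion.

For general $\sF$, the functor $\Quot(X/S,\sF)$ is the substack of $\stP$
where $\coker u=0$. It is open by Remark~\ref{R:open}, and hence is an
algebraic space. Let $\sG_i=\sF_T/\sK_i$, for $i=1,2$, be two of its points
over an affine scheme $T$. They agree over $T'\to T$ exactly when
$\sK_1\to\sG_2$ and $\sK_2\to\sG_1$ become zero over $T'$. This can be tested
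after push-forward to $Y_T$, where it is a closed condition by
Lemma~\ref{L:G-admissible} and Proposition~\ref{P:affine}(i). So
$\Quot(X/S,\sF)$ is separated.
\end{proof}

\begin{remark}[Separated stacks]\label{R:separated}
Theorem~\ref{T:approx} also holds for separated stacks with arbitrary
stabilizers, with the $X_\lambda$ separated, by \cite[Cor.~C]{Ryd23} and
\cite[Thm.~C]{Ryd15}. The results quoted in Theorem~\ref{T:fp} for separated
$Y$ do not require a quasi-finite diagonal either. In Lemma~\ref{L:fibers} we
only used that $\Spec k\to Y_k$ is proper, which is automatic for separated
$Y$. With $X$ in place of $X^\circ$ in Lemma~\ref{L:reduction}, the proofs
above therefore give Theorems~\ref{T:A}(i) and~\ref{T:B} for every separated
$X\to S$, as in~\cite[Thm.~5.1]{Ryd23}.
\end{remark}

\end{document}
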